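# Isoparametric submanifolds of noncompact symmetric spaces: totally geodesic focal manifolds and the curvature-adapted case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike proved that a full, irreducible, complete, real analytic isoparametric submanifold of codimension at least two in a symmetric space of noncompact type is a principal orbit of a Hermann type action, provided that it has a reflective focal manifold. We prove homogeneity when "reflective" is weakened to "totally geodesic" and the other five hypotheses are dropped. We also classify all curvature-adapted isoparametric submanifolds of these spaces, in every codimension. In particular, every curvature-adapted hypersurface with constant principal curvatures is an open part of a homogeneous one.

## 1. Introduction

Let $X$ be a symmetric space of noncompact type, possibly reducible, and let $G$ be the identity component of its isometry group. Submanifolds are connected, smooth and immersed. They need not be complete.

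A submanifold $M$ of codimension $k\ge1$ is *isoparametric* if its normal bundle is flat, its normal spaces are tangent to flats, and its nearby local parallel manifolds have constant mean curvature in radial directions [HLO]. Thus, as in [K1], sections are always flat. It is *curvature-adapted* if the shape operator $A_\xi$ commutes with $R(\cdot,\xi)\xi$ for each normal vector $\xi$. A *parallel or focal manifold* is the image of the endpoint map of a local parallel normal field, on an open set where this map has constant rank.

A *reflective* submanifold is the fixed set of an isometry $\sigma$ with $\sigma^2=1$. A *Hermann type action* is the action of the identity component of the centralizer of such a $\sigma$ in $G$.

### Previous results

The main theorem of [K1] is the following.

> **Theorem** (Koike). A full, irreducible, complete, real analytic isoparametric submanifold of $X$ of codimension at least two that has a reflective focal manifold is a principal orbit of a Hermann type action.

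Koike shows first that such a submanifold is curvature-adapted. He then proves homogeneity for curvature-adapted submanifolds that satisfy the remaining hypotheses and a condition $(*_{\mathbb C})$; see also [K2]. This condition excludes the directions called horospherical in Section 4. Under the same exclusion, he proved that complete analytic curvature-adapted isoparametric hypersurfaces are orbits of Hermann type actions [K3].

Without that exclusion, the classifications I know of concern particular ambient spaces. Beyond real hyperbolic spaces, they include:

- curvature-adapted hypersurfaces with constant principal curvatures in complex and quaternionic hyperbolic spaces [B1, B2];
- isoparametric hypersurfaces in complex hyperbolic spaces [DDS];
- isoparametric submanifolds of products of two real hyperbolic spaces [CLY, LTY].

Berndt and Tamaru [BeT] classified the cohomogeneity one actions with a totally geodesic singular orbit on irreducible $X$; there homogeneity is a hypothesis. It is not automatic: every $X$ of rank at least three contains inhomogeneous isoparametric hypersurfaces [DS].

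### New results

**Theorem A.** *Let $M\subset X$ be isoparametric, with a totally geodesic parallel or focal manifold. Let $F$ be the complete totally geodesic extension of that manifold, and $H$ the identity component of its stabilizer in $G$. Then the action of $H$ is hyperpolar, and $M$ is an open part of a principal orbit.*

*If $F$ is reflective, the action is of Hermann type. If $X$ is irreducible and $F$ is not reflective, then $k=1$ and $F\subset X$ is one of*

$$G_2^2/SO_4\subset SO^0_{3,4}/SO_3SO_4,\qquad G_2^{\mathbb C}/G_2\subset SO_7(\mathbb C)/SO_7,$$

$$\mathbb CH^2\subset G_2^2/SO_4,\qquad SL_3(\mathbb R)/SO_3\subset G_2^2/SO_4,\qquad SL_3(\mathbb C)/SU_3\subset G_2^{\mathbb C}/G_2 .$$

These are the five nonreflective cases of [BeT], and all of them occur. In reducible spaces, nonreflective examples exist in every codimension: take the diagonal in the product of two differently scaled copies of an irreducible space.

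For the second theorem, let $Q\subset G$ be a parabolic subgroup, with $Q=G$ allowed. Let $N_Q$ be its unipotent radical. The horospherical decomposition is a diffeomorphism $N_Q\times X'\to X$. Here $X'=\mathfrak a_Q\times X_Q$ is totally geodesic and orthogonal to the $N_Q$-orbits, $\mathfrak a_Q$ is its Euclidean factor, and $X_Q$ is of noncompact type or a point. Put $\tau(Y)=\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak n_Q})$ for $Y\in\mathfrak q$. Choose

- a principal orbit $M_1$ of a Hermann type action on $X_Q$, with $M_1=X_Q$ allowed;
- a linear subspace $U\subset\mathfrak a_Q$;
- a compact Euclidean isoparametric submanifold $S\subset\mathfrak a_Q\ominus U$, possibly a point, on which $\tau$ is constant.

Define

$$\widehat M=N_Q\cdot\big((S+U)\times M_1\big).\tag{1}$$

This construction combines the extension methods of [D] and [DS]. What is new is that it gives everything.

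**Theorem B.** *The curvature-adapted isoparametric submanifolds of $X$ are exactly the open parts of the submanifolds (1) of positive codimension. The submanifold (1) is extrinsically homogeneous if and only if $S$ is a point.*

**Corollary C.**

1. *A curvature-adapted hypersurface of $X$ with constant principal curvatures is an open part of a homogeneous hypersurface of the form (1).*
2. *If $X$ has a reduced root system, every isoparametric submanifold of codimension $\operatorname{rank}X$ is an open part of a homogeneous submanifold of the form (1).*
3. *If one normal geodesic of an isoparametric submanifold $M$ carries at least $\dim M$ focal points, counted with multiplicity, then $M$ is an open part of a principal orbit of an isotropy group.*

Part 3 is Theorem D of [K1] without its hypotheses of curvature-adaptedness, fullness, irreducibility, completeness and codimension at least three.

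We use Koike's idea of complex focal points [K1, K3], but all arguments are finite-dimensional. Lemma 3 is a complex version of the Weyl group symmetry of Terng [T1].

## 2. The volume density

Let $\langle\,,\rangle$ be the invariant bilinear form on $\mathfrak g$ that induces the metric. For $x\in X$ write $\mathfrak g=\mathfrak k_x\oplus\mathfrak p_x$ and identify $T_xX$ with $\mathfrak p_x$. The value of the Killing field $Z\in\mathfrak g$ at $x$ is its $\mathfrak p_x$-component. For $Y\in\mathfrak p_x$, parallel transport along $\exp(tY)x$ is $\operatorname{Ad}\exp(tY)$. We write $\mathfrak z$ for centralizers and $\operatorname{pr}$ for orthogonal projections.

We use the following standard fact.

**(O)** *If an orbit of a closed connected group $H\subset G$ has an abelian normal space $\mathfrak b$, then the action is hyperpolar and the orbit is principal.*

Indeed, the flat tangent to $\mathfrak b$ meets all orbits, and does so orthogonally because $\langle\mathfrak h,\mathfrak b\rangle=0$. So the orbit has maximal dimension. Polar actions of connected groups on simply connected manifolds have no exceptional orbits [AT].

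Let $M$ be isoparametric. Working locally, put $V=\mathbb R^k$ and choose a parallel orthonormal frame $\xi_x:V\to\nu_xM\subset\mathfrak g$. Write

$$\eta_v(x)=\exp(\xi_x(v))x,\qquad A_v=A_{\xi_x(v)},\qquad D_v=\operatorname{ad}\xi_x(v).$$

Up to parallel transport, $d\eta_v$ is the endomorphism

$$J_x(v)=\cosh D_v-\frac{\sinh D_v}{D_v}A_v$$

of $T_xM$. The mean curvature condition says exactly that $\omega(v)=\det J_x(v)$ is independent of $x$ [HLO, Proposition 2.1]. This is an entire function on $V^{\mathbb C}$, and $\omega(0)=1$.

The subspace $\xi_x(V)\subset\mathfrak g$ also lies in $\mathfrak p_{\eta_v(x)}$, where it is orthogonal to the image of $d\eta_v$. Hence:

**(K)** *A Killing field tangent to a parallel or focal manifold $\eta_v(M)$ is tangent to $M$.*

**Lemma 1.** *$M$ and $\xi$ are real analytic.*

*Proof.* Define $f$ near a point of $M$ by $f(\eta_v(x))=v$. In the coordinates $(x,v)$ the metric is $g_v\oplus|dv|^2$, and its volume density is $\omega(v)$. Thus $\Delta f=(\nabla\log\omega)\circ f$. Smooth solutions of analytic elliptic systems are analytic [Mo]. Finally, $M=f^{-1}(0)$ locally, and $\xi$ is given by the gradients of the components of $f$. ∎

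Consequently, if an open subset of $M$ lies in a closed analytic submanifold of $X$, then all of $M$ does. We may therefore shrink $M$ freely in the proofs.

The *roots* at $x$ are the nonzero weights $\beta\in V^*$ of $v\mapsto D_v$ on $\mathfrak g$. They span $V^*$, since $\mathfrak g$ has no centre. Let $\mathfrak p_\beta\subset T_xM$ be the subspace where $D_v^2=\beta(v)^2$ for all $v$, and let $\mathfrak p_0$ be the centralizer of $\xi_x(V)$ in $\mathfrak p_x$. Identify $V^*$ with $V$. For a line $\ell\subset V$, let $\mathfrak p_\ell$ be the sum of the $\mathfrak p_\beta$ with $0\ne\beta\in\ell$.

**Lemma 2.** *There is a finite orthogonal decomposition $T_xM=T_0\oplus\bigoplus_\ell T_\ell$, invariant under all $A_v$ and $D_v^2$, with $\mathfrak p_\ell\subset T_\ell$. These operators vanish on $T_0$, and they vanish on $T_\ell$ when $v\perp\ell$. In particular, $J_x(v)|_{T_\ell}$ depends only on the projection of $v$ to $\ell$.*

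*Proof.* By the Ricci equation the $A_v$ commute. Let $E_\lambda$, $\lambda\in V^*$, be their common eigenspaces.

All curves $t\mapsto\eta_{v+tu}(x)$ are geodesics, so $\partial_u\partial_wJ=D_uD_wJ$. For a root $\beta$, the function $y=\operatorname{pr}_{\mathfrak p_\beta}J$ therefore satisfies

$$\beta(u)^2\partial_wy=\partial_u^2\partial_wy=\beta(u)\beta(w)\partial_uy.$$

At $v=0$ this gives $\operatorname{pr}_{\mathfrak p_\beta}A_w=0$ whenever $\beta(w)=0$. Hence $E_\lambda\perp\mathfrak p_\beta$ unless $\lambda\in\mathbb R\beta$.

It follows that the spaces $T_\ell=\mathfrak p_\ell+\sum_{0\ne\lambda\in\ell}E_\lambda$ are mutually orthogonal. Each $T_\ell$ is thus contained in $\mathfrak p_\ell+\mathfrak p_0$ and in $\sum_{\lambda\in\ell}E_\lambda$. The assertions follow with $T_0=E_0\cap\mathfrak p_0$. ∎

So the zero set of $\omega$ is a locally finite union of *focal hyperplanes*

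$$\Pi=\{z\in V^{\mathbb C}:\langle e,z\rangle=c\},$$

with $e\in V$ a real unit vector and $c\in\mathbb C$. Call $z\in\Pi$ *generic* if it lies on no other focal hyperplane. Call $\Pi$ a *mirror* if the reflection $z\mapsto z-2(\langle e,z\rangle-c)e$ preserves $\omega$ up to sign.

**Lemma 3.** *Let $z\in\Pi$ be generic. Suppose that, for every $x$, the image of $J_x(z)$ is the complexification of a real subspace. Then $\Pi$ is a mirror.*

*Proof.* Choose $x_0$ where $m=\dim\ker J_x(z)\geq1$ is minimal. By genericity this kernel lies in $T_{\mathbb Re}^{\mathbb C}$. Therefore

$$J_x(z+w)\ker J_x(z)=0\qquad(w\perp e).\tag{2}$$

By Lemma 1, our maps extend holomorphically to a small complexification $M^{\mathbb C}$ around $x_0$, with $\eta$ taking values in the complexified symmetric space. The identity $\det J_x=\omega$, the constancy of the rank of $J_x(z)$, and (2) persist by the identity theorem.

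Let $F=\eta_z(M^{\mathbb C})$ and $p=\eta_z(x_0)$. Let $\Sigma$ be the connected $m$-dimensional fibre through $x_0$. By hypothesis $T_pF$ is nondegenerate, so $F$ has a nondegenerate holomorphic normal bundle near $p$. We have a factorization

$$\eta_{z+v}(x)=\exp_F^\perp\psi(x,v),\qquad\psi(x,v)=\xi_x(v)\in\nu_{\eta_z(x)}F.$$

By (2), $\xi_x(w)=\xi(w)$ is constant on $\Sigma$ for $w\perp e$. Thus $x\mapsto\xi_x(e)$ maps $\Sigma$ to the quadric $\mathcal Q=\{\langle\zeta,\zeta\rangle=1\}$ in the nondegenerate $(m+1)$-dimensional space $\nu_pF\ominus\xi(e^\perp)$.

Take Jacobians with respect to the holomorphic volume forms. The Jacobian of $\exp_F^\perp$ along $\nu_pF$ is an entire function $\Theta$ with $\Theta(0)=1$. The map $\psi$ covers the submersion $\eta_z$, and over $p$ it is $(x,w+te)\mapsto\xi(w)+t\xi_x(e)$. Its Jacobian there is $\kappa(x)t^m$, where $\kappa(x)\neq0$ exactly when $\Sigma\to\mathcal Q$ is locally biholomorphic at $x$. Hence

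$$\omega(z+w+te)=\kappa(x)\,t^m\,\Theta\big(\xi(w)+t\xi_x(e)\big)\qquad(x\in\Sigma).$$

Put $w=0$, divide by $t^m$ and let $t\to0$. This shows that $\kappa$ is constant. It is nonzero because $\omega\not\equiv0$. So $\Theta(\xi(w)+t\zeta)$ is independent of $\zeta$ on an open subset of $\mathcal Q$. Since $m\ge1$, the quadric is connected, and the same holds on all of it. Comparing $\zeta$ with $-\zeta$ gives $\omega(z+w-te)=(-1)^m\omega(z+w+te)$. ∎

**Lemma 4.** *A finite set of affine hyperplanes of $V$ that is invariant under the reflections in its members has a common point.*

*Proof.* On the span of the normals, the sum of the squared distances to the hyperplanes has a unique minimum point. Every reflection fixes this point. ∎

## 3. Proof of Theorem A

Suppose $\eta_{v_0}(M)$ is open in $F$. Fix $x\in M$, and put

$$o=\eta_{v_0}(x),\qquad\mathfrak t=T_oF,\qquad\mathfrak v=\nu_oF,\qquad\mathfrak b=\xi_x(V)\subset\mathfrak v.$$

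Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ at $o$. Identify $V$ with $\mathfrak b$, and $T_xM$ with $\mathfrak p\ominus\mathfrak b$ by parallel transport. The Lie algebra of $H$ is

$$\mathfrak h=\mathfrak t\oplus\{Z\in\mathfrak k:[Z,\mathfrak t]\subset\mathfrak t\}.$$

By (K), $\mathfrak h$ is tangent to $M$. We must show that it spans $T_xM$.

### Step 1. The position of $\mathfrak v$ relative to the root spaces

Since $\mathfrak t$ is the image of $J_x(v_0)$, we have $T_0\subset\mathfrak t$ and $T_\ell=\mathfrak t_\ell\oplus\mathfrak v_\ell$, where $\mathfrak t_\ell=T_\ell\cap\mathfrak t$ and $\mathfrak v_\ell=T_\ell\cap\mathfrak v$. We claim that

$$\mathfrak v=\mathfrak b\oplus\bigoplus_\ell\mathfrak v_\ell\quad\text{with}\quad\mathfrak v_\ell\subset\mathfrak p_\ell.\tag{3}$$

Let $\ell=\mathbb Re$ with $|e|=1$, and let $D$ be the nonnegative square root of $D_e^2$ on $T_\ell$. As $F$ is totally geodesic, the Jacobi fields $J_x(v_0+te)Y$, $Y\in T_\ell$, have initial values in $\mathfrak t_\ell$ and initial derivatives in $\mathfrak v_\ell$. By dimension they are all the fields

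$$\cosh(tD)Y_1+\frac{\sinh tD}{D}Y_2,\qquad Y_1\in\mathfrak t_\ell,\quad Y_2\in\mathfrak v_\ell.\tag{4}$$

Up to a nonzero constant, $\det J_x(v_0+te)|_{T_\ell}$ is therefore

$$\omega_\ell(t)=\det\cosh(tD)\cdot\det\Big(\operatorname{pr}_{\mathfrak v_\ell}\frac{\tanh tD}{D}\Big|_{\mathfrak v_\ell}\Big).\tag{5}$$

This is an even or odd exponential polynomial with real exponents. If $\operatorname{Re}t>0$, the eigenvalues of $\tanh(tD)/D$ have positive real part, so $\omega_\ell(t)\ne0$. All zeros are thus imaginary. For imaginary $t$, the vectors (4) span the complexification of a real subspace. This holds at every $x$, so every focal hyperplane is a mirror by Lemma 3.

As $t\to+\infty$, the eigenvalues of the second operator in (5) stay bounded away from zero. If $\mathfrak v_\ell\not\subset\mathfrak p_\ell$, then $\mathfrak v_\ell$ is not orthogonal to $\ker D$, and the second determinant is unbounded, with polynomial growth. The leading term of $\omega_\ell$ then contains a positive power of $t$.

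To exclude this, choose a root not orthogonal to $e$. Let $\ell'=\mathbb Re'$ be its line, with $\langle e,e'\rangle>0$. By (5), $\omega_{\ell'}$ grows exponentially. If it had finitely many zeros, Hadamard's factorization theorem and parity would make it a polynomial. So there are two distinct mirrors orthogonal to $e'$.

Composing their reflections shows that the exponential polynomial $t\mapsto\omega(te')$ has a nonzero imaginary period. Its polynomial coefficients are therefore constants. But its leading term is the product of the leading terms of the factors given by Lemma 2, and one factor is $\omega_\ell(t\langle e,e'\rangle-\langle e,v_0\rangle)$. This proves (3), at every point of $M$.

### Step 2. A sphere of conjugate vectors

Fix $\ell=\mathbb Re$ with $\mathfrak v_\ell\ne0$. Put

$$\mathfrak b'=\mathfrak b\ominus e,\quad\mathfrak k'=\mathfrak z_{\mathfrak k}(\mathfrak b'),\quad\mathfrak p'=\mathfrak z_{\mathfrak p}(\mathfrak b')\ominus\mathfrak b',\quad\mathfrak t'=\mathfrak t\cap\mathfrak p',\quad W=\mathbb Re\oplus\mathfrak v_\ell.$$

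Both $\mathfrak p'$ and $\mathfrak t'$ are Lie triple systems, and $\mathfrak p'=\mathfrak t'\oplus W$ by (3). Let $K'$ be the compact connected group with Lie algebra $\mathfrak k'$. Our aim in Steps 2–4 is to prove

$$\mathfrak v_\ell\subset[\mathfrak h\cap\mathfrak k',e].\tag{6}$$

Take a real generic point $z$ of the focal hyperplane $v_0+e^\perp$. By (5), the nullity of $d\eta_z$ is the order of $\omega$ along this hyperplane. So it is constantly $\dim\mathfrak v_\ell$. Let $\Sigma$ be the connected fibre of $\eta_z$ through $x$.

By (2), $\eta_{v_0}(y)=o$ and $\xi_y|_{e^\perp}=\xi_x|_{e^\perp}$ for $y\in\Sigma$. Hence $y\mapsto\xi_y(e)$ maps $\Sigma$ into the unit sphere of $W$. It is an immersion because $y=\exp(-\xi_y(v_0))o$. So its image is a neighbourhood of $e$ in that sphere.

The normal space in $\mathfrak p'$ of an orbit $K'\zeta$ is $\mathfrak z_{\mathfrak p'}(\zeta)$. By (3) at $y$, the sphere is tangent to the orbit at each $\zeta=\xi_y(e)$. So all $K'$-invariant polynomials are constant near $e$ on the sphere, and hence on the whole sphere. These polynomials separate orbits. Thus **the unit sphere of $W$ lies in one $K'$-orbit**. In particular,

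$$\mathfrak z_{\mathfrak p'}(\zeta)\ominus\zeta\subset\mathfrak t'\qquad(0\ne\zeta\in W).\tag{7}$$

Suppose $Z\in\mathfrak k'$ and $[Z,\zeta]\in W$. Since $K'\to K'\zeta$ is a submersion, there is a curve $k(s)$ in $K'$ with

$$k(0)=1,\qquad \dot k(0)=Z,\qquad k(s)\zeta\in W.\tag{8}$$

Applying (7) along this curve and differentiating gives

$$[Z,\ \mathfrak z_{\mathfrak p'}(\zeta)\ominus\zeta]\subset\mathfrak t'.\tag{9}$$

Choose a maximal abelian subspace $\mathfrak a_0$ of $\mathfrak z_{\mathfrak p'}(e)\ominus e\subset\mathfrak t'$, and an element $h\in\mathfrak a_0$ with the same centralizer as $\mathfrak a_0$. The symmetric operator $(\operatorname{ad}h)^2$ preserves $\mathfrak t'$, and hence $W$. Let $W=W^0\oplus W^1$ be the decomposition into its kernel and image. Note that $e\in W^0$.

### Step 3. The case $W^1\ne0$

Let $\mathfrak h'=[\mathfrak t',\mathfrak t']$, a subalgebra of $\mathfrak h\cap\mathfrak k'$. For $\zeta\in W^0$ define

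$$\Phi_\zeta:\mathfrak t'\to W^1,\qquad\Phi_\zeta(Y)=[\zeta,[h,Y]]=[h,[\zeta,Y]].$$

The first expression lies in $W$, and the second is orthogonal to $W^0$.

The map $\Phi_\zeta$ is onto for every $\zeta\ne0$. Indeed, any $w\in W^1$ equals $[Z,\zeta]$ for some $Z\in\mathfrak k'$. Then $[Z,h]\in\mathfrak t'$ by (9), and $\Phi_\zeta[Z,h]=(\operatorname{ad}h)^2w$.

Now let $u\in\mathfrak v_\ell$ be orthogonal to $[\mathfrak h',e]$. Since $[\mathfrak h',e]\supset\operatorname{im}\Phi_e=W^1$, we have $u\in W^0$. For $Y_1,Y_2\in\mathfrak t'$ and $Z_i=[h,Y_i]\in\mathfrak h'$,

$$\langle\Phi_eY_1,\Phi_uY_2\rangle-\langle\Phi_uY_1,\Phi_eY_2\rangle=\langle[[Z_1,Z_2],e],u\rangle=0.$$

As $\Phi_e$ is onto, this shows that $\ker\Phi_e\subset\ker\Phi_u$, and then that $\Phi_u=C\Phi_e$ for a symmetric operator $C$ on $W^1$. Let $c\in\mathbb R$ be an eigenvalue of $C$. Then $\Phi_{u-ce}$ is not onto. Hence $u=ce$, and so $u=0$. This proves (6) in this case.

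### Step 4. The case $W^1=0$

Now $W$ lies in the rank one Lie triple system $\mathfrak r=\mathfrak z_{\mathfrak p'}(\mathfrak a_0)\ominus\mathfrak a_0$, and $\mathfrak r=W\oplus(\mathfrak r\cap\mathfrak t)$. So $\mathfrak r$ is tangent to a hyperbolic space over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$.

For a unit vector $\zeta\in\mathfrak r$, let $L(\zeta)$ be its $\mathbb F$-line. There is a constant $d>0$ such that $(\operatorname{ad}\zeta)^2$ equals $4d^2$ on $L(\zeta)\ominus\zeta$ and $d^2$ on $\mathfrak r\ominus L(\zeta)$. Distinct lines meet only in $0$, and $Y\perp L(\zeta)$ if and only if $\zeta\perp L(Y)$.

We first find one unit vector $\zeta\in W$ for which $\operatorname{pr}_{L(\zeta)}$ commutes with $\operatorname{pr}_W$. For a unit vector $Y\in\mathfrak r\cap\mathfrak t$, the operator $(\operatorname{ad}Y)^2$ preserves $W$, so $\operatorname{pr}_{L(Y)}$ commutes with $\operatorname{pr}_W$. If some such $L(Y)$ meets $W$ nontrivially, take $\zeta$ in the intersection. Otherwise all these lines are orthogonal to $W$, and then $L(\zeta)\subset W$ for every unit $\zeta\in W$.

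Next let $\zeta=\xi_y(e)$ with $y\in\Sigma$. An eigenvalue $c\in(0,1)$ of $\operatorname{pr}_W\operatorname{pr}_{L(\zeta)}|_W$ contributes to the second determinant in (5), computed at $y$, the factor

$$(1-c)\frac{\tanh dt}{d}+c\,\frac{\tanh2dt}{2d}=\frac{\tanh dt}{d}\cdot\frac{1+(1-c)\tanh^2dt}{1+\tanh^2dt}.$$

So $\omega_\ell(is)=0$ when $\tan^2(ds)=1/(1-c)$. The focal hyperplanes are countable and independent of $y$. Hence the eigenvalues range over a countable set, and so are constant near $\zeta=e$. By analyticity the characteristic polynomial is constant on the whole unit sphere of $W$.

By the previous paragraph, all these eigenvalues are $0$ or $1$. The two projections therefore commute for every $\zeta$, and $(\operatorname{ad}\zeta)^2W\subset W$ for all $\zeta\in W$. Polarization and the Jacobi identity show that $W$ is a Lie triple system.

For $Y\in\mathfrak v_\ell$ put $Z=[e,Y]\in\mathfrak k'$. The vectors $[Z,e]=-(\operatorname{ad}e)^2Y$ fill $\mathfrak v_\ell$. So it remains to prove $[Z,\mathfrak v]\subset\mathfrak v$. We already know that $[Z,\mathfrak b'+W]\subset W$.

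Let $Y'\in\mathfrak v_{\ell'}$ with $\ell'\ne\ell$. Take a curve (8) with $\zeta=e$. Then $k(s)\xi_x=\xi_{y(s)}$ with $y(s)\in\Sigma$. By (3) at $y(s)$,

$$k(s)^{-1}\operatorname{pr}_{\mathfrak t}k(s)Y'\in\mathfrak p_{\ell'}.$$

Differentiation gives $\operatorname{pr}_{\mathfrak t}[Z,Y']\in\mathfrak p_{\ell'}$. On the other hand $[Z,Y']\perp\mathfrak p_{\ell'}$, because the weights of $Z$ lie in $\ell\setminus\{0\}$. Thus $\operatorname{pr}_{\mathfrak t}[Z,Y']=0$, and (6) follows.

### Step 5. Conclusion

Write $x=\exp(\zeta)o$ with $\zeta=-\xi_x(v_0)$. If $\mathfrak v_\ell\ne0$, then $v_0\not\perp\ell$, since $J_x(0)$ is invertible. So (3) and (6) give

$$[\mathfrak h\cap\mathfrak k,\zeta]=\mathfrak v\ominus\mathfrak b.\tag{10}$$

The group $H$ is transitive on $F$, and $\exp_F^\perp$ is an equivariant diffeomorphism. Hence $Hx$ has codimension $k$. By (K) and Lemma 1, $M$ is an open part of $Hx$. Now (O) proves the first assertion.

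If $F$ is reflective, $\mathfrak h$ is the fixed algebra of the reflection in $F$, so the action is of Hermann type.

Let $X$ be irreducible. If $k=1$, then $F$ is either a hypersurface, and hence reflective, or a totally geodesic singular orbit of a cohomogeneity one action. By [BeT], the nonreflective orbits of the latter kind are the five listed.

For $k\ge2$ we use duality, as in [Ko2]. First, $\mathfrak h$ is its own normalizer. Indeed, the normalizer is stable under the Cartan involution, and its $\mathfrak k$-part lies in $\mathfrak h$. If $Y\in\mathfrak v$ normalizes $\mathfrak h$, then $[Y,\mathfrak h]\subset\mathfrak h\cap\mathfrak h^\perp=0$. By (10), $Y$ lies in $\mathfrak b$ and commutes with all of $\mathfrak p$. So $Y=0$.

Thus $(\mathfrak h\cap\mathfrak k)\oplus i\mathfrak t$ is the Lie algebra of a closed group acting on the simply connected compact dual of $X$. By (10), its orbit through $\exp(is\zeta)o$ has normal space $i\mathfrak b$ for small $s\neq0$. So this action is hyperpolar of cohomogeneity $k$.

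By [Ko1], a hyperpolar action of cohomogeneity at least two on an irreducible symmetric space of compact type is orbit equivalent to a Hermann action. A normal space of an orbit of a Hermann action is the intersection of the $(-1)$-eigenspaces of two involutions, so it is a Lie triple system. Hence both $\mathfrak t$ and $\mathfrak v$ are Lie triple systems, and $F$ is reflective. ∎

## 4. Proof of Theorem B

Let $M$ be curvature-adapted and isoparametric.

### Step 1. Five types of eigenvectors

For generic $v$, the operator $A_v$ preserves each $\mathfrak p_\beta$. By linearity this holds for all $v$. By Lemma 2, $T_xM$ therefore has an orthonormal basis of vectors $Y$ of two kinds:

- $Y\in\mathfrak p_\beta$ and $A_vY=a\beta(v)Y$ with $a\in\mathbb R$. Here $J_x(v)$ acts by $\cosh\beta(v)-a\sinh\beta(v)$.
- $Y\in\mathfrak p_0$ and $A_vY=\lambda(v)Y$. Here $J_x(v)$ acts by $1-\lambda(v)$.

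By Lemma 3 all focal hyperplanes are mirrors. Their real parts $\{\langle e,v\rangle=\operatorname{Re}c\}$ form a finite set that is invariant under its own reflections. Lemma 4 gives a common point $v_0\in V$. Only the following types remain.

| Type | Condition | Eigenvalue of $J_x(v_0+u)$, up to a nonzero constant |
|---|---|---|
| sinh | $a=\coth\beta(v_0)$ | $\sinh\beta(u)$ |
| cosh | $a=\tanh\beta(v_0)$ | $\cosh\beta(u)$ |
| horospherical | $a=\pm1$ | $e^{\mp\beta(u)}$ |
| linear | $\lambda\ne0$ | $\lambda(u)$ |
| constant | $\lambda=0$ | $1$ |

The forms $\lambda$, and the roots $\beta$ that carry a sinh or cosh vector, lie in a countable set determined by the focal hyperplanes. The other roots may vary with $x$.

### Step 2. Adapted frames

Choose $o\in M$ and $v_1\in V$ that maximize the number of distinct eigenvalues of $\operatorname{ad}\xi_x(v)$. Their multiplicities, including that of $0$, are then constant near $(o,v_1)$. Let $\theta$ be the Cartan involution at $o$, with $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Put

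$$\mathfrak l=\mathfrak z_{\mathfrak g}(\xi_o(v_1))=\mathfrak k_0\oplus\mathfrak p_0,\qquad\mathfrak m=\mathfrak l^\perp,\qquad\mathfrak c=\mathfrak p\cap\text{centre}(\mathfrak l).$$

The space $\mathfrak p_0$ is the normal space of the isotropy orbit of $\xi_o(v_1)$. So near $o$ we can choose $g(x)\in G$ smoothly, with $g(o)=1$, $g(x)o=x$ and $\operatorname{Ad}g(x)^{-1}\xi_x(v_1)\in\mathfrak p_0$. Put

$$\mathcal P=\{g(x)k:k\in\exp\mathfrak k_0\},\qquad\hat\xi_g=\operatorname{Ad}(g^{-1})\xi_{go}\quad(g\in\mathcal P).$$

An element of $\mathfrak p_0$ near $\xi_o(v_1)$ has centralizer contained in $\mathfrak l$. By dimension, equality holds for $\hat\xi_g(v_1)$, and then for $\hat\xi_g(v)$ with $v$ near $v_1$. Thus $\hat\xi_g(V)\subset\mathfrak c$.

By maximality, the weight spaces $\mathfrak g_\beta$ of $\operatorname{ad}\hat\xi_g$ do not depend on $g$, although the weights $\beta$ are smooth functions of $g$. The possible values of $a$ for a given root are distinct, so their multiplicities are locally constant.

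For a curve in $\mathcal P$ write $g^{-1}g'=Y+Z$ with $Y\in\mathfrak p$ and $Z\in\mathfrak k$. In this frame the Weingarten equation is $\hat\xi'(v)+[Z,\hat\xi(v)]=-A_vY$. Its components are

$$\hat\xi'(v)=-A_vY_{\mathfrak l},\qquad[\hat\xi(v),Z_{\mathfrak m}]=A_vY_{\mathfrak m}.\tag{11}$$

Consequently

$$g^{-1}T_g\mathcal P=\mathfrak k_0\oplus(\mathfrak p_0\ominus\hat\xi_g(V))\oplus\mathfrak w_g,\qquad\mathfrak w=\bigoplus_{\pm\beta}\mathfrak w_\beta.$$

Here $\mathfrak w_\beta\subset\mathfrak m_\beta:=\mathfrak g_\beta+\mathfrak g_{-\beta}$ is spanned by the vectors

$$(1+a)E-(1-a)\theta E,\tag{12}$$

where $E\in\mathfrak g_\beta$ and $E-\theta E$ is an eigenvector with parameter $a$. Call $\mathfrak w$ the *horizontal* distribution. By (11), $\hat\xi$ is constant along horizontal curves. Hence so are the roots and the numbers $a$.

If $Y$ has linear type, (11) gives $\partial_Y\hat\xi(v)=-\lambda(v)Y$. So $Y\in\mathfrak c$, and $Y$ centralizes $\mathfrak g_{\pm\beta}$ whenever the function $\beta$ is constant. By the countability in Step 1, we obtain:

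**(L)** *A vector of linear type commutes with $\nu_xM$ and with every eigenvector that is not horospherical.*

### Step 3. The subspace $\mathfrak w_g$ is constant along horizontal curves

Put $\Omega(Z,Z')=\langle\hat\xi(v_1),[Z,Z']\rangle$. This form is constant along horizontal curves, has kernel $\mathfrak l$, and makes the $\mathfrak m_\beta$ mutually orthogonal. By (11) and the symmetry of $A_{v_1}$, the subspace $\mathfrak w$ is Lagrangian in $\mathfrak m$.

Regard horizontal fields as functions $Z_i:\mathcal P\to\mathfrak m$, and define the tensor

$$C(Z_1,Z_2,Z_3)=\Omega(\partial_{Z_1}Z_2,Z_3).$$

We must show that $C=0$. Differentiating $\Omega(Z_2,Z_3)=0$ shows that $C$ is symmetric in its last two arguments. The bracket of two horizontal fields is tangent to $\mathcal P$, so

$$C(Z_1,Z_2,Z_3)-C(Z_2,Z_1,Z_3)=-\Omega([Z_1,Z_2],Z_3)=\langle Z_1,[Z_2,[\hat\xi(v_1),Z_3]]\rangle.\tag{13}$$

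Let each $Z_i$ lie in a single summand of $\mathfrak w$. Clearly $C(Z_1,Z_2,Z_3)=0$ unless $Z_2$ and $Z_3$ lie in the same $\mathfrak w_\beta$. Assume that they do, and write $Z_i=Z_i^++Z_i^-$ with $Z_i^\pm\in\mathfrak g_{\pm\beta}$ for $i=2,3$. The right side of (13) is

$$\beta(v_1)\,\big\langle Z_1,\ [Z_2^+,Z_3^+]-[Z_2^-,Z_3^-]\big\rangle.$$

If $Z_1$ lies in another summand, then $C(Z_2,Z_1,Z_3)=0$. So $C(Z_1,Z_2,Z_3)$ is both symmetric and skew in $Z_2,Z_3$, and it vanishes. If $Z_1\in\mathfrak w_\beta$, the right side vanishes by weights. Hence $C$ is totally symmetric, and is supported on triples from a single $\mathfrak w_\beta$.

For fixed $a$, the vectors (12) with arbitrary $E\in\mathfrak g_\beta$ form an $\Omega$-isotropic space that is constant along horizontal curves. So $C$ vanishes when two of its arguments have the same $a$. By Step 1, any three distinct values of $a$ include $1$ or $-1$. Replacing $\beta$ by $-\beta$ changes the sign of $a$. It therefore suffices to prove

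$$C(E,\cdot,\cdot)=0\qquad\text{for }E\in\mathfrak u_\beta:=\mathfrak w\cap\mathfrak g_\beta.$$

Since $C(\mathfrak u_\beta,\mathfrak u_\beta,\cdot)=0$, the space $\mathfrak u_\beta$ is constant along curves tangent to $\mathfrak u_\beta$. So for $E\in\mathfrak u_\beta(g)$, the curve $g\exp(sE)$ stays in $\mathcal P$ for small $s$: it is an integral curve of the field obtained by projecting $E$ to $\mathfrak u_\beta$. Projections here use the inner product $-\langle\cdot,\theta\cdot\rangle$.

Along this curve $\mathfrak y=\mathfrak g_\beta\ominus\mathfrak u_\beta$ is fixed. By (12),

$$\mathfrak w_\beta(g\exp sE)=\mathfrak u_\beta\oplus\{\Lambda(s)Y-\theta Y:Y\in\mathfrak y\},$$

where $\Lambda(s)$ is a symmetric operator on $\mathfrak y$ with the constant eigenvalues $(1+a)/(1-a)$.

Fix $Y\in\mathfrak y$. Take a curve $g(r)$ in $\mathcal P$ through $g$ with left-translated velocity $Z=\Lambda(0)Y-\theta Y$. Extend $E$ to $E(r)\in\mathfrak u_\beta(g(r))$. The surface $g(r)\exp(sE(r))$ lies in $\mathcal P$, and its left-translated $r$-derivative at $r=0$ is

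$$e^{-s\operatorname{ad}E}Z+\frac{1-e^{-s\operatorname{ad}E}}{\operatorname{ad}E}E'(0).$$

The $\mathfrak m_\beta$-component of this vector lies in $\mathfrak w_\beta(g\exp sE)$. It equals

$$\Lambda(0)Y+sE'(0)-\tfrac{s^2}{2}[E,[E,\theta Y]]-\theta Y.$$

Thus $\Lambda(s)$ is a polynomial in $s$. Its squared norm $\operatorname{tr}\Lambda(s)^2$ is constant, so $\Lambda$ is constant. This proves $C(E,\cdot,\cdot)=0$, and hence $C=0$.

### Step 4. The parabolic subgroup

Now let $\mathfrak w$ and $\mathfrak u=\bigoplus_\beta\mathfrak u_\beta$, summed over all roots, denote the spaces at $g=1$. Let $\mathfrak s$ be the Lie algebra generated by $\mathfrak w$, and $G_{\mathfrak s}$ the corresponding connected group.

By Step 3, short products $\exp(s_1Z_1)\cdots\exp(s_rZ_r)$ with $Z_i\in\mathfrak w$ lie in $\mathcal P$. By Chow's theorem they fill a neighbourhood of $1$ in $G_{\mathfrak s}$. Hence $\mathfrak s=(\mathfrak s\cap\mathfrak l)\oplus\mathfrak w$.

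The projection $\mathcal P\to G/Z_G(\mathfrak c)$ has constant rank $\dim\mathfrak w$, and so does its restriction to that neighbourhood. Every $g\in\mathcal P$ near $1$ therefore lies in $G_{\mathfrak s}Z_G(\mathfrak c)$. It follows that

$$\nu_{go}M\subset\operatorname{Ad}(G_{\mathfrak s})\,\hat\xi_g(V).\tag{14}$$

By (12), the radical of $\langle\,,\rangle$ on $\mathfrak w$ is $\mathfrak u$. So the ideal $\mathfrak i=\mathfrak s\cap\mathfrak s^\perp$ of $\mathfrak s$ equals $(\mathfrak i\cap\mathfrak l)\oplus\mathfrak u$. In particular it is normalized by every $\hat\xi_g(V)$. It is solvable, because a nonzero semisimple subalgebra contains a nonzero elliptic element, on which the form is negative.

By Lie's theorem, the $\operatorname{ad}_{\mathfrak g}$-nilpotent elements of $\mathfrak i$ form a subalgebra $\mathfrak n$. It contains $\mathfrak u$, and it is normalized by $\mathfrak s$ and by all $\hat\xi_g(V)$.

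The Borel–Tits theorem [BoT, §3] states that a connected unipotent subgroup of a real semisimple algebraic group lies in the unipotent radical of a real parabolic subgroup that contains its normalizer. Applied to $\exp\mathfrak n$, it gives a parabolic subgroup $Q$ with

$$\mathfrak u\subset\mathfrak n_Q,\qquad\mathfrak s+\hat\xi_g(V)\subset\mathfrak q.$$

By (14), all normal spaces of $M$ near $o$ lie in $\mathfrak q=\mathfrak n_Q^\perp$. So the Killing fields in $\mathfrak n_Q$ are tangent to $M$. Use the horospherical decomposition with $o\in X'$. Near $o$, $M$ is then open in $N_Q\cdot M'$, where $M'=M\cap X'$.

### Step 5. The factor $M'$

We first record a calculation valid for any submanifold $N_Q\cdot M'$ with $M'\subset X'$. Let $\xi$ be normal to $M'$ in $X'$ at $x$, and extend it $N_Q$-equivariantly. For $E\in\mathfrak n_Q$, its covariant derivative in the direction $E_{\mathfrak p_x}$ is $-[\xi,E]_{\mathfrak p_x}$, which is tangent to $N_Qx$. So equivariant extensions of parallel normal fields are parallel, and

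$$A_\xi=A_\xi^{M'}\oplus\operatorname{ad}\xi|_{\mathfrak n_Q},\qquad\det J_x(v)=e^{-\tau(\xi_x(v))}\det J_x^{M'}(v).\tag{15}$$

In our situation $\mathfrak u\subset\mathfrak n_Q$. So $M'$ has no horospherical vectors at $o$, and hence none nearby. By the table, $\det J_x^{M'}(v_0+u)$ is even or odd in $u$. Thus

$$\omega(v_0+u)=\pm e^{-2\tau(\xi_x(u))}\,\omega(v_0-u),$$

which shows that $\tau\circ\xi_x$ is independent of $x\in M'$.

The nullity of $d\eta_{v_0}$ on $M'$ is the order of $\omega$ at $v_0$, so it is constant. Let $F=\eta_{v_0}(M')\subset X'$. Its tangent space at $p=\eta_{v_0}(x)$ is the parallel translate of the span of the cosh and constant vectors. This span is preserved by $D_u^2$, and $\partial_uJ_x(v_0)$ vanishes on it. So for $\zeta=\xi_x(u)$,

$$A^F_\zeta=0,\qquad(\operatorname{ad}\zeta)^2T_pF\subset T_pF.\tag{16}$$

These vectors $\zeta$ fill an open subset of the normal bundle of $F$ in $X'$, because $(x,u)\mapsto\exp_F^\perp\xi_x(u)=\eta_{v_0+u}(x)$ is a local diffeomorphism at $u=-v_0$. The conditions (16) are polynomial in $\zeta$, so they hold for all normal vectors of $F$ in $X'$.

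Therefore $F$ is totally geodesic and its normal spaces are Lie triple systems. So it is open in a reflective submanifold of $X'$. The reflection preserves the splitting $\mathfrak a_Q\times X_Q$, so this submanifold is a product $F_0\times F_1$. Let $H_1$ be the group of the Hermann type action on $X_Q$ defined by $F_1$. Let $H'$ be the product of $H_1$ with the translations along $F_0$.

By (K), the $H'$-orbits are tangent to $M'$. Put $\zeta=-\xi_x(v_0)$, so that $x=\exp(\zeta)p$, and transport the eigenvectors $Y$ to $p$.

- If $Y$ has cosh or constant type, then $Y\in\mathfrak h'$. Its value at $x$ is the parallel translate of $\cosh(\operatorname{ad}\zeta)Y$.
- If $Y$ has sinh type, then $[\zeta,Y]\in\mathfrak h'$. Its value at $x$ is the parallel translate of $-\beta(v_0)\sinh\beta(v_0)\,Y\ne0$.
- If $Y$ has linear type, it commutes with all of $T_xX'$ by (L). So $Y\in\mathfrak a_Q$.

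It follows that, for $x=(x_0,x_1)\in M'$,

$$T_xM'=(T_xM'\cap\mathfrak a_Q)\oplus T_{x_1}(H_1x_1).$$

The normal space of $H_1x_1$ in $X_Q$ is thus abelian, so this orbit is principal by (O). Hence $M'$ projects into a single principal orbit $M_1$, and is locally $H_1$-invariant. Locally, therefore, $M'=M_0\times M_1$ with $M_0\subset\mathfrak a_Q$.

The submanifold $M_0$ has flat normal bundle. Its principal curvatures are given by the forms $\lambda$, which are constant. So it is a Euclidean isoparametric submanifold. By Terng's extension and splitting theorems ([T2, Theorem 3.4], [T1, Theorem 1.20]), it is open in some $S+U$, with $U$ a linear subspace and $S\subset U^\perp$ compact isoparametric or a point.

Differentiating the constant $\tau\circ\xi_x$ shows that $\tau$ vanishes on the images of the shape operators of $S$. These images span $TS$. By analyticity $\tau$ is constant on $S$. Lemma 1 now shows that all of $M$ is an open part of (1).

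### Step 6. The converse, and homogeneity

Principal orbits of Hermann type actions are curvature-adapted and isoparametric [K4]. Hence so is $(S+U)\times M_1$ in $X'$. The form $\tau$ vanishes on $TX_Q$ and on $TS$, so $\tau\circ\xi_x$ is constant. By (15), $\widehat M$ is curvature-adapted and isoparametric.

If $S$ is a point, $\widehat M$ is an orbit of the group generated by $N_Q$, $\exp U$ and a lift of $H_1$ to the Levi factor.

Conversely, suppose that $\widehat M$ is homogeneous. Then the $\operatorname{ad}$-spectrum of its mean curvature vector is constant. Along $S\times\{x_1\}$, (15) shows that this vector is the mean curvature vector of $S$ plus a constant. It lies in the fixed abelian space $\mathfrak a_Q\oplus\nu_{x_1}M_1$, in which only finitely many elements have a given spectrum. So the mean curvature vector of $S$ is constant. Its integral over the compact manifold $S$ is zero. Thus $S$ is minimal in a Euclidean space, and hence a point. ∎

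## 5. Proof of Corollary C

**(1)** For a hypersurface, the construction of $\mathcal P$ and formulas (11) and (12) use only curvature-adaptedness. Suppose that $A$ has an eigenvalue $\lambda\ne0$ on $\mathfrak p_0\ominus\hat\xi$. By (11), a corresponding unit eigenvector field takes values in $\mathfrak c$. Its integral curve in $\mathcal P$ has the form $g\exp c(s)$ with $c(s)\in\mathfrak c$, and

$$\hat\xi(s)=\hat\xi(0)-\lambda c(s).$$

So $\operatorname{ad}c(s)$ acts on each $\mathfrak g_\beta$ as a scalar $y(s)$. For some $\beta$ this scalar is nonconstant.

The space $\mathfrak w_g$ represents, in the frame $g$, the tangent space of the image of $\mathcal P\to G/Z_G(\mathfrak c)$. Hence $\mathfrak w_{g\exp c}=e^{-\operatorname{ad}c}\mathfrak w_g$. By (12), one principal curvature along the curve is

$$(\beta-\lambda y)\,\frac{a-\tanh y}{1-a\tanh y},$$

where $\beta$ and $a$ are the values at $s=0$. This meromorphic function of $y$ is unbounded as $y\to\infty$, so it is not constant. That contradicts the constancy of the principal curvatures.

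So $A=0$ on $\mathfrak p_0\ominus\hat\xi$, and $\hat\xi$ is constant by (11). The roots and the eigenvalues of $A$ on each $\mathfrak p_\beta$ are then constant, so an open subset of the hypersurface is isoparametric. Theorem B applies to it, and $S$ is a point because there are no vectors of linear type. Hypersurfaces of constant mean curvature are analytic, so the conclusion holds for the whole hypersurface.

**(2)** Here $\mathfrak p_0=\nu_xM$, and each line $\ell$ contains at most one pair of roots $\pm\beta$. By Lemma 2, each nonzero $T_\ell$ is a single $\mathfrak p_\beta$, so $M$ is curvature-adapted. There are no vectors of linear type. Apply Theorem B.

**(3)** A real exponential polynomial with real exponents has finitely many real zeros. So there are finitely many real focal hyperplanes. They are mirrors by Lemma 3, and have a common point $v_0$ by Lemma 4. In particular, at most one of them is orthogonal to any given line $\ell$.

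By Lemma 2, the total focal multiplicity along a normal geodesic at $x$ is then at most $\dim\ker J_x(v_0)$. So $J_x(v_0)=0$ at the given point. The multiplicity of a real focal point equals the order of vanishing of the Jacobi determinant, which here is the order of $\omega(tv_0)$ at $t=1$. It is therefore independent of $x$, and $\eta_{v_0}$ is constant. Apply Theorem A with $F$ a point. ∎
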